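\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{A short induction for transversal trees in multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How dense must the pairs of parts of a multipartite graph be before some tree meets every part exactly once? Badakhshian, Falgas-Ravry and Sharifzadeh showed that the threshold is $\frac12$ when the host graph is a complete graph minus a non-empty matching, and that it is at most $\frac12-\frac1{4r-6}$ when the host is $K_r$.

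We derive both upper bounds from one short induction. It deletes two parts at a time, and needs neither the counting step nor the matching step of the original proofs. By a separate argument, we extend the bounds to all $k$-connected hosts.
\end{abstract}

\section{Introduction}

\subsection{Background}
A \emph{transversal} of a graph with parts $V_1,\dots,V_r$ is the subgraph induced by a choice of one vertex from each part. The density Tur\'an problem asks which edge densities between the parts force some transversal to contain a given structure. Bondy, Shen, Thomass\'e and Thomassen~\cite{BSTT} solved it for triangles in tripartite graphs. Nagy~\cite{Nagy} allowed edges only between parts that are adjacent in a host graph $H$, and found the density forcing a transversal copy of $H$ when $H$ is a tree or a cycle.

Badakhshian, Falgas-Ravry and Sharifzadeh~\cite{BFS} asked instead for a connected transversal. Their two main theorems, on complete and nearly complete hosts, are the subject of this paper.

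Two other papers treat large hosts by considerably longer arguments. Lengler, Martinsson, Petrova, Schnider, Steiner, Weber and Welzl~\cite{LMPSSWW} proved that the threshold for $K_r$ tends to $\frac{3-\sqrt5}{2}$. McGuigan~\cite{McG} proved that the threshold for $K_{n,n}$ is $\frac12$ when $n>7000$. For the two theorems of~\cite{BFS} at full strength, the original proofs are the simplest earlier ones we know.

\subsection{Setting of this paper}
We work with the weighted graphs of~\cite{BFS}. All graphs are finite, and the host $H$ has vertex set $[r]=\{1,\dots,r\}$.

\begin{definition}[$H$-partite graphs and their density]
An \emph{$H$-partite graph} is a graph $G$ with a vertex partition $V_1\sqcup\dots\sqcup V_r$ and non-negative vertex weights $w$, such that each part has total weight $1$ and each edge joins parts $V_i,V_j$ with $ij\in E(H)$. We put
\[
\alpha_{ij}:=\sum_{\substack{x\in V_i,\ y\in V_j\\ xy\in E(G)}}w(x)w(y),
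\qquad
d_H(G):=\min_{ij\in E(H)}\alpha_{ij}.
\]
\end{definition}

\noindent The threshold $\pi_H(\mathcal T_r)$ is the supremum of $d_H(G)$ over all $H$-partite graphs $G$ with no connected transversal. Here $\mathcal T_r$ stands for the family of $r$-vertex trees.

\subsection{Results}
We give self-contained proofs of the following two theorems, which are Theorems~1.6 and~1.7 in the arXiv version of~\cite{BFS}.

\begin{theorem}[Badakhshian, Falgas-Ravry, Sharifzadeh]\label{thm:matching}
If $r\ge4$ and $M$ is a non-empty matching in $K_r$, then
\[\pi_{K_r-M}(\mathcal T_r)=\frac12.\]
\end{theorem}

\begin{theorem}[Badakhshian, Falgas-Ravry, Sharifzadeh]\label{thm:complete}
If $r\ge4$, then
\[
\frac{r-2}{2(r-1)^2}\left(3r-4-\sqrt{5r^2-16r+12}\right)\le\pi_{K_r}(\mathcal T_r)\le\frac12-\frac1{4r-6}.
\]
\end{theorem}

The proofs in~\cite{BFS} are already elementary, so we say precisely what is kept and what is saved. We keep their lower-bound constructions. We also keep their idea of choosing a vertex $v$ of at least average degree and reaching the parts that $v$ misses by paths of length two.

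To find these paths, the original argument sorts the parts into three classes by how much of each is adjacent to $v$, and derives an inequality between the sizes of two of the classes. This is done separately for each theorem. For Theorem~\ref{thm:matching} one then needs a Hall-type step, which matches one class into the other along edges of the host.

We replace all of this by one observation: \emph{if some numbers in $[0,1]$ have mean greater than $q\ge\frac12$, then this is still so after a zero and any one other number are deleted.} Applied once, it finds a path. Applied again, it shows that the two parts used by that path may be removed, so that induction does the rest. The resulting Lemma~\ref{lem:main} serves both theorems.

Finally, we record that the two upper bounds are cases of one formula.

\begin{proposition}\label{prop:k}
If $k\ge1$ and $H$ is a $k$-connected graph on $r\ge3$ vertices, then
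\[\pi_H(\mathcal T_r)\le\frac{r-2}{r-2+k}.\]
\end{proposition}

\noindent The cases $k=r-2$ and $k=r-1$ are the upper bounds above, and $k=1$ is~\cite[Proposition~1.10]{BFS}. The general statement appears to be new. Its proof quotes two classical theorems, and it plays no part in our proofs of Theorems~\ref{thm:matching} and~\ref{thm:complete}.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains the induction, and Section~\ref{sec:trees} deduces the two theorems. Proposition~\ref{prop:k} is proved in Section~\ref{sec:k}, and Section~\ref{sec:open} poses a question.

\subsection{Notions and notation}
We write $N(v)$ for the neighbourhood of $v$ in $G$, and $w(A)$ for the total weight of a vertex set $A$. Averages over a part are weighted by $w$. Thus the average of $w(N(v)\cap V_j)$ over $v\in V_i$ is $\alpha_{ij}$.

\section{Preliminaries: deleting two parts at a time}\label{sec:prelim}

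\begin{lemma}\label{lem:main}
Let $r\ge3$ and $q\ge\frac12$. Let $H$ be $K_r$ minus a possibly empty matching, with vertex $2$ adjacent to each of $3,\dots,r$. Suppose that $G$ is $H$-partite with $d_H(G)>1-q$, and that $v\in V_1$ satisfies
\begin{equation}\label{eq:sum}
e_3+\dots+e_r>0,\qquad\text{where } e_i:=w(N(v)\cap V_i)-q.
\end{equation}
Then $v$ lies in a connected transversal of $G$.
\end{lemma}

\begin{proof}
We use induction on $r$. Note first that for $i\ge3$ and $j\ge2$,
\begin{equation}\label{eq:path}
\text{if $e_i>0$ and $ij\in E(H)$, then $G$ has a path $vxy$ with $x\in V_i$ and $y\in V_j$,}
\end{equation}
since otherwise $\alpha_{ij}\le1-w(N(v)\cap V_i)<1-q$.

Suppose $v$ has a neighbour in each of $V_3,\dots,V_r$, as it must if $r=3$. Some $e_i$ is positive, so~\eqref{eq:path} gives a path from $v$ to $V_2$. Adding a neighbour of $v$ from each remaining part finishes the proof.

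Otherwise $e_j=-q$ for some $j\ge3$. Every term in~\eqref{eq:sum} is at most $1-q\le q$, so the sum stays positive if we delete $e_j$ and at most one other term. Deleting $e_j$ and the term of its non-neighbour in $H$, if there is such a term, shows that $j$ has a neighbour $i\ge3$ with $e_i>0$. Let $vxy$ be the path given by~\eqref{eq:path}. Deleting $e_j$ and $e_i$ instead shows that $G-V_i-V_j$, with host $H-i-j$, satisfies the hypotheses of the lemma. By induction it has a connected transversal containing $v$, and we add $x$ and $y$.
\end{proof}

\section{Transversal trees in $H$-partite graphs}\label{sec:trees}
Both constructions in this section come from~\cite{BFS}. The lower bound for $K_r$ was found independently in~\cite{LMPSSWW}.

\subsection{$K_r$-partite graphs}

\begin{construction}\label{con:complete}
Let $t\in(0,1)$. For $i\in[r-1]$, let $V_i=\{a_i,b_i\}$ with $w(a_i)=t$ and $w(b_i)=1-t$. Let $V_r=\{c_1,\dots,c_{r-1}\}$ with equal weights. The edges are $b_ib_j$ and $a_ic_j$ for all distinct $i,j\in[r-1]$.
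\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
In Construction~\ref{con:complete}, a transversal containing $c_j$ has no path from $c_j$ to $V_j$. The densities are $(1-t)^2$ and $\frac{r-2}{r-1}t$. They agree at
\[t=\frac{3r-4-\sqrt{5r^2-16r+12}}{2(r-1)}\in(0,1),\]
which gives the lower bound.

For the upper bound, put $q=\frac{r-1}{2r-3}$ and suppose $d_{K_r}(G)>1-q=\frac12-\frac1{4r-6}$. By averaging, some $v\in V_1$ has $w(N(v))>(r-1)(1-q)=(r-2)q$. If $v$ has a neighbour in every other part, it is the centre of a transversal star. If not, relabel so that $v$ has no neighbour in $V_2$. Then~\eqref{eq:sum} holds, and Lemma~\ref{lem:main} applies.
\end{proof}

\subsection{$(K_r-M)$-partite graphs}
Let $H=K_r-M$, labelled so that $12\in M$. Then both $1$ and $2$ are adjacent to each of $3,\dots,r$.

\begin{construction}\label{con:matching}
Let $V_1$ be one red vertex and $V_2$ one blue vertex. Let every other part consist of a red and a blue vertex, each of weight $\frac12$. For $ij\in E(H)$, join the vertices of $V_i$ and $V_j$ that have the same colour.
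\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Construction~\ref{con:matching} has density $\frac12$ and no path from $V_1$ to $V_2$, which gives the lower bound.

For the upper bound, put $q=\frac12$ and suppose $d_H(G)>\frac12$. The sum in~\eqref{eq:sum} has average $\sum_{i=3}^r(\alpha_{1i}-\frac12)>0$ over $v\in V_1$, so Lemma~\ref{lem:main} applies to some $v$.
\end{proof}

\section{Hosts of given connectivity}\label{sec:k}
As usual, a $k$-connected graph has more than $k$ vertices. We use two published results, in this section only.

\begin{theorem}[Halin~\cite{Halin}]\label{thm:halin}
If a graph is $k$-connected, and ceases to be so when any one edge is deleted, then it has a vertex of degree $k$.
\end{theorem}

\begin{theorem}[Gy\H{o}ri~\cite{Gyori}, Lov\'asz~\cite{Lovasz}]\label{thm:GL}
Let $u_1,\dots,u_\ell$ be distinct vertices of an $\ell$-connected graph $F$, and let $n_1,\dots,n_\ell$ be positive integers with sum $|V(F)|$. Then $V(F)$ has a partition into sets $S_1,\dots,S_\ell$ such that, for each $i$, we have $u_i\in S_i$, $|S_i|=n_i$ and $F[S_i]$ is connected.
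\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:k}]
Put $q=\frac{k}{r-2+k}$ and suppose $d_H(G)>1-q$. By Theorem~\ref{thm:halin}, after deleting edges of $H$ and the corresponding edges of $G$, we may assume that vertex $1$ has degree $k$ in $H$. By averaging, some $v\in V_1$ has $w(N(v))>k(1-q)=(r-2)q$.

Let $\beta_i=w(N(v)\cap V_i)$ and $I=\{i:\beta_i>0\}$, so that $I$ is a non-empty set of neighbours of $1$. We have $|I|\le r-1\le\sum_{i\in I}\lceil\beta_i/q\rceil$. Hence there are integers $n_i$, for $i\in I$, with $1\le n_i\le\lceil\beta_i/q\rceil$ and $\sum_{i\in I}n_i=r-1$.

We claim that $\{2,\dots,r\}$ has a partition into sets $S_i$, for $i\in I$, with $i\in S_i$, $|S_i|=n_i$ and $H[S_i]$ connected. If $|I|<k$, apply Theorem~\ref{thm:GL} to $H-1$. If $|I|=k=r-1$, take singletons. If $|I|=k<r-1$, form $F$ from $H-1$ by turning $I$ into a clique. Every set separating $F$ also separates $H$, so $F$ is $k$-connected and Theorem~\ref{thm:GL} applies to it. No added edge lies inside a set $S_i$, and the claim follows.

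We finish by applying the first-moment argument of~\cite[Proposition~1.10]{BFS} within each $S_i$. Fix a spanning tree of $H[S_i]$, and choose $x_j\in V_j$ for $j\in S_i$ independently according to $w$. With probability at least $\beta_i-(n_i-1)q>0$, we have $x_i\in N(v)$ and all $n_i-1$ edges of the tree are present between the chosen vertices. One such choice for each $i\in I$, together with $v$, is a connected transversal.
\end{proof}

\section{Further open problems}\label{sec:open}
To our knowledge, the conjecture of~\cite{BFS} that the lower bound in Theorem~\ref{thm:complete} is exact for every $r\ge4$ remains open. We add a question suggested by the fact that an $r$-vertex graph with minimum degree greater than $\frac{r-2}{2}$ is connected.

\begin{question}
Suppose a $K_r$-partite graph satisfies $\sum_{j\ne i}\alpha_{ij}>\frac{r-2}{2}$ for every $i\in[r]$. Must it have a connected transversal?
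\end{question}

\noindent A positive answer would imply the upper bound in Theorem~\ref{thm:matching}, and would improve the one in Theorem~\ref{thm:complete} to $\frac{r-2}{2r-2}$.

\end{document}
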